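\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\cH{\mathcal{H}}
\def\tG{\widetilde{\Gamma}}
\def\tS{\widetilde{S}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\rot}{rot}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Irrational translation lengths]{Irrational translation lengths for
automorphisms of free groups: a rotation number approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\Aut(F_n)$ for $n\geq 3$, and $\Out(F_n)$ for $n\geq 4$,
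have word metrics with irrational translation lengths. Such a metric is
obtained from any finite generating set by adding eight elements. The
translation length in question is computed exactly, and with more added
elements it can be made to generate any given real quadratic field.
\end{abstract}

\thanks{2020\,\emph{Mathematics Subject Classification}.
Primary 20F65; Secondary 20E36, 37E45}

\maketitle

\section{Introduction}

The translation length of an element $g$ of a group $G$, with respect to a
finite generating set $X$, was introduced by Gersten and Short in \cite{GS}.
It is the number
$$\tau_X(g):=\lim_{k\to\infty}\frac{|g^k|_X}{k},$$
where $|\cdot|_X$ is the word length in $X\cup X^{-1}$. In a hyperbolic group
these numbers are rational, with bounded denominators, for every $X$ (see
\cite{Gr} and \cite{Sw}). Rationality is also known for loxodromic elements of
relatively hyperbolic groups \cite{DG} and, with the standard generators, for
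certain small cancellation groups \cite{Ka} and for Garside groups \cite{LL}.
In the other direction, Conner \cite{Co} found solvable groups with irrational
translation lengths.

Let $F_n$ be the free group on $e_1,\ldots,e_n$. Alibegovi\'c proved in
\cite{Al} that the translation lengths of the elements of infinite order of
$\Out(F_n)$ are bounded away from zero, as they are in a hyperbolic group (see
\cite{AHPZ} for a recent account of this property). To our knowledge, it has
remained open whether they are always rational. Conner's groups do not help
here, since the solvable subgroups of $\Out(F_n)$ are virtually abelian.

We show that the answer is negative. Our main result, Theorem~\ref{main},
computes the translation length of a Dehn twist automorphism for a family of
generating sets. It applies to many subgroups of $\Out(F_n)$, and for the full
automorphism groups it takes the following form. For $n\geq 3$, let $D$ be the
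automorphism of $F_n$ that conjugates $e_1$, $e_2$ and $e_3$ by
$e_1^2e_2^2e_3^2$ and fixes the other $e_i$.

\begin{corollary}\label{cor_main}
Let $G$ be $\Aut(F_n)$ with $n\geq 3$, or $\Out(F_n)$ with $n\geq 4$. Let $X$
be a finite generating set of $G$ and let $h\geq 2$ be an integer. For every
sufficiently large integer $M$, one can add $4h$ elements to $X$ so that the
resulting generating set $X_M$ satisfies
$$\tau_{X_M}(D)=\left(M+\frac{1}{2}\sqrt{1-\frac{1}{h}}\,\right)^{-1}.$$
This number is irrational, and every real quadratic field is generated by a
number of this form.
\end{corollary}

Since $\Out(F_2)\simeq GL_2(\ZZ)$ is virtually free, its translation lengths
are always rational. The only groups in the two families for which we do not
decide the question are $\Aut(F_2)$ and $\Out(F_3)$. We make no claim about
particular generating sets, such as that of Nielsen.

The proof has two parts. The first concerns the side pairings of a regular
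hyperbolic $4h$-gon, lifted to homeomorphisms of $\RR$. We determine how fast
the rotation number of a product of these lifts can grow. The optimal rate is
irrational, and it is approached by products that are integer translations
(Theorem~\ref{rate}). Up to normalization, the inverse of this rate is the
isoperimetric constant of a regular tiling, computed by H\"aggstr\"om, Jonasson
and Lyons \cite{HJL} and by Higuchi and Shirai \cite{HS}. Their theorem
concerns closed paths, while we need a bound for all paths, and we give an
independent proof. Extremal problems for rotation numbers of positive words
were studied by Calegari and Walker \cite{CW}. Zhuang \cite{Zh}, following a
suggestion of Calegari, used rotation numbers to produce irrational stable
commutator lengths.

The group generated by the lifts maps to $\Out(F_n)$, but the larger group
could contain shortcuts, and an estimate up to a multiplicative constant says
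nothing about rationality. In the second part we exclude the shortcuts by means
of a subadditive function on $\Out(F_n)$, which measures twisting about all
conjugacy classes at once and detects rotation numbers up to an additive error.
It is modelled on the annular projections of Masur and Minsky \cite{MM}.
Related notions of twisting appear in \cite{FLM}, \cite{Al} and \cite{CP}. The
two parts are joined by Matsumoto's rigidity theorem \cite{Mat} for actions of
surface groups on the circle.

\medskip

The extremal problem for rotation numbers is solved in \S 2. In \S 3 we define
the twisting length and estimate it on the mapping classes of a subsurface. The
main theorem is stated and proved in \S 4, and \S 5 contains examples. The
finiteness of the twisting length is checked in the Appendix.

\section{Rotation numbers and regular polygons}

We first fix the notation for homeomorphisms of the line; see \cite{Gh} for
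the facts recalled here. Let $z(s)=s+1$, and let $\cH$ be the group of
increasing homeomorphisms of $\RR$ that commute with $z$. The (real valued)
rotation number of $g\in\cH$ is $\rot(g)=\lim_k g^k(0)/k$. It is invariant
under conjugation and additive on commuting elements. If $g\leq g'$ pointwise,
then $\rot(g)\leq\rot(g')$. Finally,
\begin{equation}\label{displacement}
|g(s)-s-\rot(g)|<1\quad\text{for all } s\in\RR.
\end{equation}

Fix an integer $h\geq 2$ and put $m=4h$. In the Poincar\'e disc, whose boundary
we identify with $\RR/\ZZ$, consider the regular $m$-gon with center $0$ and
interior angles $2\pi/m$. Let $v$ be one of its vertices. The counterclockwise
rotations by $2\pi/m$ about $0$ and about $v$ have unique lifts $x$ and $y$ to
$\cH$ with rotation number $1/m$. Thus $x(s)=s+1/m$, we have $s<y(s)<s+1$ for
all $s$, and $x^m=y^m=z$. If $\sigma\in\cH$ lifts the half-turn that exchanges
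$0$ and $v$, then conjugation by $\sigma$ exchanges $x$ and $y$.

The triangle spanned by $0$, $v$ and the midpoint of a side through $v$ has
angles $\pi/m$, $\pi/m$ and $\pi/2$. Hence $yx$ lifts the half-turn about the
midpoint of one of the two sides through $v$. Its rotation number lies in
$\frac12+\ZZ$ and in $[\frac1m,1+\frac1m]$, so it is $\frac12$, and
$(yx)^2=z=x^m$. This relation and its conjugate by $\sigma$ can be written as
\begin{equation}\label{relations}
xyx^{-1}=y^{-1}x^{m-2},\qquad yx^{-1}y^{-1}=y^{2-m}x.
\end{equation}

We put
$$f=yx^{1-2h}\quad\text{and}\quad f_j=x^jfx^{-j}\ \text{ for } j\in\ZZ/m\ZZ.$$
We have $f_{2h}=x^{2h}(yx)z^{-1}=x^{2h}(yx)^{-1}=f^{-1}$, so the set of the
$f_j$ is closed under inversion. The element $f=(yx)x^{-2h}$ lifts the product
of the half-turns about the midpoint of a side and about $0$. Therefore the
$f_j$ lift the translations that pair the opposite sides of the polygon. By
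Poincar\'e's polygon theorem, these translations generate a Fuchsian group
$\Gamma$ that uniformizes a closed orientable surface of genus $h$. We denote
by $\tG\subset\cH$ the group of all lifts of elements of $\Gamma$.

Let $\theta=2h-1-2\sqrt{h(h-1)}$ be the smaller root of $t^2-(m-2)t+1$, and let
\begin{equation}\label{lambda}
\lambda=\frac{2h-1-\theta}{m}=\frac12\sqrt{1-\frac1h}.
\end{equation}

\begin{theorem}\label{rate}
The elements $f_j$ have the following two properties.
\begin{enumerate}
\item[(i)] If $u$ is a product of $L$ of the $f_j$, repetitions being allowed,
then $|\rot(u)|\leq\lambda L$.
\item[(ii)] There are positive integers $L_k$ and $N_k$, with
$N_k/L_k\to\lambda$, such that $z^{N_k}$ is a product of $L_k$ of the $f_j$.
\end{enumerate}
\end{theorem}

For the proof of (i) we consider the pointwise minimum
$$g=\min_{j\in\ZZ/m\ZZ}x^jyx^{-j}.$$
This is an element of $\cH$ that commutes with $x$. Since $g(s)>s$ for all $s$,
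the number $\beta:=m\rot(g)$ is positive.

\begin{lemma}\label{comparison}
Suppose that $u\in\cH$ is given by a word in $x$, $x^{-1}$ and $y$, in which
$y$ occurs $L$ times and the exponents of $x$ add up to $e$. Then
$m\rot(u)\geq\beta L+e$. The same holds with $x$ and $y$ exchanged.
\end{lemma}

\begin{proof}
All the maps involved are increasing and $y\geq g$. Replacing each $y$ by $g$
therefore gives $u\geq g^Lx^e$, whence the first assertion. The second follows
after conjugating by $\sigma$.
\end{proof}

\begin{lemma}\label{window}
There is an interval $I=[b,b+1/m)$ on which $g=y$.
\end{lemma}

\begin{proof}
View $d(s)=y(s)-s$ as a function on $\RR/\ZZ$. Since $y$ lifts a M\"obius
transformation that does not fix $0$, the equation $y'(s)=1$ has exactly two
solutions modulo $\ZZ$. Hence $d$ is strictly monotone on each of the two arcs
joining its minimum to its maximum. The sublevel sets of $d$ are thus arcs,
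whose length varies continuously from $0$ to $1$. Choose $a$ such that
$\{d\leq a\}$ has length $1/m$, and let $[b,b+1/m]$ be a lift of this arc.

If $s\in I$ and $j\not\equiv 0$ (mod $m$), then $s-j/m$ does not lie in the
interior of the arc, so $d(s-j/m)\geq a\geq d(s)$. It remains to note that
$x^jyx^{-j}(s)=s+d(s-j/m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
We begin by showing that $\beta\geq\theta$. Choose $s_0\in I$, and define
inductively $s_i=x^{-n_i}y(s_{i-1})$, where $n_i$ is the integer for which
$s_i\in I$. As $y(s)>s$, we have $n_i\geq 0$. Given $L$, put
$$u=x^{-n_L}y\cdots x^{-n_1}y\quad\text{and}\quad N=n_1+\cdots+n_L.$$
By Lemma~\ref{window}, the point $s_L\in I$ is equal both to $u(s_0)$ and to
$x^{-N}g^L(s_0)$. It follows from (\ref{displacement}) that, as $L\to\infty$,
\begin{equation}\label{orbit}
\rot(u)=O(1)\quad\text{and}\quad N=\beta L+O(1).
\end{equation}

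By the second relation in (\ref{relations}), a word for $yuy^{-1}$ is obtained
from the word for $u$ by replacing each letter $x^{-1}$ by $y^{2-m}x$. This is
a word in $y$, $y^{-1}$ and $x$, in which $x$ occurs $N$ times and the
exponents of $y$ add up to $L-(m-2)N$. Lemma~\ref{comparison} gives
$$m\rot(u)\geq\beta N+L-(m-2)N.$$
Dividing by $L$ and using (\ref{orbit}), we obtain
$\beta^2-(m-2)\beta+1\leq 0$. Hence $\beta\geq\theta$.

A product of $L$ of the $f_j$ is a word with $L$ letters $y$, in which the
exponents of $x$ add up to $(1-2h)L$. By Lemma~\ref{comparison}, its rotation
number is at least $(\theta+1-2h)L/m=-\lambda L$. Its inverse is a product of
the same kind, and (i) follows.

For (ii), say that an element of $\cH$ has type $(L,N)$ if it can be written as
$$\prod_{i=1}^Lyx^{-n_i},\quad\text{with } n_i\in\{0,1\}\text{ and }
\sum_in_i=N.$$
Conjugation by $x$ takes such an element to $\prod_iy^{-1}x^{m-2-n_i}$, by the
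first relation in (\ref{relations}). Conjugating further by $\sigma$ and then
by $x$, we get $\prod_iy^{m-2-n_i}x^{-1}$. Since $m-2-n_i\geq 1$, this element
has type $((m-2)L-N,L)$.

Define $a_0=0$, $a_1=1$ and $a_{k+1}=(m-2)a_k-a_{k-1}$, so that $a_k\to\infty$
and $a_{k-1}/a_k\to\theta$. The element $y$ has type $(1,0)$. Hence for every
$k\geq 1$ it has a conjugate $u_k$ of type $(a_k,a_{k-1})$, and $u_k^m=z$
because $y^m=z$ is central. In the word for $u_k^m$ we substitute $fx^{2h-1}$
for $y$ and move all the powers of $x$ to the right. This gives
$$z=w_k\,z^{(2h-1)a_k-a_{k-1}},$$
where $w_k$ is a product of $ma_k$ of the $f_j$. The same is true of
$w_k^{-1}$, so we may take
\begin{equation}\label{closed_words}
L_k=ma_k\quad\text{and}\quad N_k=(2h-1)a_k-a_{k-1}-1.
\end{equation}
By (\ref{lambda}), we have $N_k/L_k\to\lambda$.
\end{proof}

\section{Twisting lengths of automorphisms}

Let $\Sigma$ be either the connected sum of three projective planes or the
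closed orientable surface of genus two. Let $Y$ be the complement of an open
disc in $\Sigma$, with a base point on its boundary. Then $\pi_1(Y)=F_r$, with
$r=3$ in the first case and $r=4$ in the second. In a suitable basis the
boundary curve $\gamma$ represents $e_1^2e_2^2e_3^2$, respectively
$[e_1,e_2][e_3,e_4]$; we denote this element by $\gamma$ as well. Only the
first case is needed for Corollary~\ref{cor_main}.

Fix $n>r$. Let $P$ be a sphere with $n-r+2$ holes, and let $S$ be obtained by
gluing $Y$ to one boundary component of $P$. We identify $\pi_1(S)$ with $F_n$
in such a way that $\pi_1(P)$ is generated by $\gamma,e_{r+1},\ldots,e_n$. Let
$\Mod(Y)$ be the group of isotopy classes of homeomorphisms of $Y$ that fix the
boundary pointwise. Extension by the identity on $P$ gives homomorphisms
$$\Mod(Y)\longrightarrow\Aut(F_n)\longrightarrow\Out(F_n),$$
and we use the same letter for a mapping class and for its images. Let
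$D\in\Mod(Y)$ be the Dehn twist supported in a collar of $\gamma$, with the
sign for which $D(e_i)=\gamma e_i\gamma^{-1}$ for $i\leq r$. It fixes the
other $e_i$.

We give $S$ a hyperbolic metric in which $\gamma$ and the boundary are
geodesic. The universal cover $\tS$ is a convex subset of $\HH^2$, and its
limit set $\Lambda$ is the boundary of $F_n$. Every $\alpha\in\Aut(F_n)$
induces a homeomorphism of $\Lambda$, also denoted by $\alpha$, and conjugation
by $w\in F_n$ acts as $w$ does. If $\alpha$ is induced by a lift to $\tS$ of a
homeomorphism of $S$, then the lift and the boundary map together form a
homeomorphism of the closed disc $\tS\cup\Lambda$.

An element $c\neq 1$ of $F_n$ acts on $\HH^2$ as a translation or as a glide
reflection. It has an oriented axis, with endpoints $c^-$ and $c^+$, along
which it moves points a distance $\|c\|>0$. Let $\pi_c$ be the orthogonal
projection to this axis. For $\xi,\eta\in\Lambda\smallsetminus\{c^-,c^+\}$ we
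put
$$t_c(\xi,\eta)=\frac{1}{\|c\|}\cdot
\big(\text{signed distance from }\pi_c(\xi)\text{ to }\pi_c(\eta)\big).$$
For $\alpha\in\Aut(F_n)$ we define
$$\ell_c(\alpha)=\sup_{\xi,\eta}
\big|t_{\alpha(c)}(\alpha\xi,\alpha\eta)-t_c(\xi,\eta)\big|
\quad\text{and}\quad\ell(\alpha)=\sup_{c\neq 1}\ell_c(\alpha),$$
and we call $\ell(\alpha)$ the \emph{twisting length} of $\alpha$.

Since $F_n$ acts by isometries, $\ell_c(\alpha)$ depends only on the conjugacy
class of $c$ and on the outer class of $\alpha$. The triangle inequality gives
\begin{equation}\label{subadditive}
\ell_c(\alpha\alpha')\leq\ell_{\alpha'(c)}(\alpha)+\ell_c(\alpha'),
\quad\text{hence}\quad\ell(\alpha\alpha')\leq\ell(\alpha)+\ell(\alpha').
\end{equation}
We show in Proposition~\ref{finite} in the Appendix that $\ell(\alpha)$ is
always finite.

Our first estimate says that the powers of $D$ twist only about $\gamma$.

\begin{proposition}\label{other_classes}
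There is a constant $C_1$ such that $\ell_c(D^k)\leq C_1$ for all $k\in\ZZ$ and
all $c\in F_n$ that are not conjugate to a power of $\gamma$.
\end{proposition}

\begin{proof}
We refer to the lifts of $\gamma$ to $\tS$ as walls. Since $\gamma$ is a simple
closed geodesic, there is $\delta>0$ such that distinct walls are at distance
at least $\delta$.

We claim that there is a constant $C_0$ such that, for every $c$ as in the
statement and every wall $W$, the interval $\pi_c(W)$ has length at most
$C_0\|c\|$. There is $R$, depending only on $\delta$, with the following
property: if the projection of one geodesic of $\HH^2$ to another contains a
segment of length $R$, then the first geodesic passes within $\delta/3$ of the
midpoint of this segment. If $\pi_c(W)$ had length greater than $\|c\|+R$, then
$\pi_c(W)$ and $\pi_c(cW)$ would share a segment of length $R$. This would
force $cW=W$, contrary to the assumption on $c$. The numbers $\|c\|$ have a
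positive lower bound, so the claim follows.

Suppose first that the axis of $c$ crosses a wall $W$. The walls $c^jW$ are
disjoint and they all cross the axis. Let $B_j$ be the closed region of
$\tS\cup\Lambda$ between $c^jW$ and $c^{j+1}W$. The $B_j$ cover
$\Lambda\smallsetminus\{c^-,c^+\}$. The projection $\pi_c$ is monotone on each
of the two arcs of $\partial\HH^2\smallsetminus\{c^-,c^+\}$, so it maps
$B_0\cap\Lambda$ into the smallest closed interval containing $\pi_c(W)$ and
$\pi_c(cW)$. This interval has length at most $(C_0+1)\|c\|$, and therefore
$$|t_c(\xi,\eta)-(j-i)|\leq C_0+1\quad\text{for }\xi\in B_i\cap\Lambda,\
\eta\in B_j\cap\Lambda.$$
A lift of $D^k$, inducing the automorphism $\alpha$, takes $W$ to a wall that
crosses the axis of $\alpha(c)$, and it takes $B_j$ to the corresponding region
for $\alpha(c)$ and this wall. Moreover, $\alpha(c)$ is not conjugate to a
power of $\gamma$. Hence the same inequality holds for
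$t_{\alpha(c)}(\alpha\xi,\alpha\eta)$, and $\ell_c(D^k)\leq 2C_0+2$.

Suppose now that the axis of $c$ crosses no wall. It is not itself a wall, so
it lies in a component $U$ of the complement of the walls in $\tS$. Choose the
lift of $D^k$ that is the identity on $U$ outside the collars of the walls, and
let $\alpha$ be the induced automorphism. Then $\alpha(c)=c$, and $\alpha$
fixes all the limit points of $U$. Any other point $\xi\in\Lambda$ is separated
from $U$ by a wall $W$ that bounds $U$, and the same wall separates $\alpha\xi$
from $U$. As the axis lies in $U$, both $\pi_c(\xi)$ and $\pi_c(\alpha\xi)$
belong to the closure of $\pi_c(W)$. Thus $|t_c(\xi,\alpha\xi)|\leq C_0$ for
all $\xi$, which gives $\ell_c(D^k)\leq 2C_0$.
\end{proof}

The twisting about $\gamma$ itself is governed by the classical action of
$\Mod(Y)$ on a line, due to Nielsen and Thurston. The rotation number for this
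action is the fractional Dehn twist coefficient (compare \cite{Mal}).

\begin{proposition}\label{boundary_class}
There is a homomorphism $\rho\colon\Mod(Y)\to\cH$ such that $\rho(D)=z$ and
$$|\rot\rho(u)|-3\leq\ell_\gamma(u)\leq|\rot\rho(u)|+4
\quad\text{for all }u\in\Mod(Y).$$
\end{proposition}

\begin{proof}
The axis of $\gamma$ is adjacent to a component $U$ of the complement of the
walls that lies over $Y$, and to a component $U'$ that lies over $P$. Let $J$
and $J'$ be the corresponding arcs of
$\partial\HH^2\smallsetminus\{\gamma^-,\gamma^+\}$. The curve $\gamma$ is
two-sided, so the element $\gamma$ preserves both arcs. We identify each of
them with $\RR$ by means of $\pi_\gamma$ and the length along the axis divided
by $\|\gamma\|$. Then $\gamma$ acts on both as $z$.

Given $u\in\Mod(Y)$, consider its lift to $\tS$ that is the identity on $U'$.
This lift commutes with $\gamma$ and preserves the orientation. In this way
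$\Mod(Y)$ acts on $\Lambda\cap J$ and on $\Lambda\cap J'$ by increasing
bijections that commute with $z$. If $d_u(\xi)=u\xi-\xi$, computed in the above
coordinates, then by definition
\begin{equation}\label{oscillation}
\ell_\gamma(u)=\sup\big\{|d_u(\xi)-d_u(\eta)|\ :\
\xi,\eta\in\Lambda\cap(J\cup J')\big\}.
\end{equation}
The limit points of $U'$ in $J'$ are fixed by $u$. They form a $z$-invariant
set, which is nonempty because $\pi_1(P)$ is not cyclic. Hence $|d_u|\leq 1$ on
$\Lambda\cap J'$.

Let $E$ be the set of limit points of $U$ in $J$. It is closed and nonempty,
has no isolated points, and is invariant under $z$ and $\Mod(Y)$. Choose a
continuous nondecreasing map $p\colon J\to\RR$ that commutes with $z$, and
whose nontrivial fibers are the closures of the components of
$J\smallsetminus E$. We have $p(E)=\RR$, and two points of $E$ have the same
image exactly when no point of $E$ lies between them. Hence the action on $E$
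descends to a homomorphism $\rho\colon\Mod(Y)\to\cH$. The chosen lift of $D$
agrees with $\gamma$ on $U$ outside the collars of the walls. It therefore
agrees with $\gamma$ on $E$, and $\rho(D)=z$.

By monotonicity, the equality $p(u\xi)=\rho(u)(p(\xi))$ holds for all
$\xi\in\Lambda\cap J$. Also, $p(s)-p(s')$ and $s-s'$ differ by at most $1$ for
all $s$ and $s'$. Using (\ref{displacement}), we get
$|d_u-\rot\rho(u)|\leq 2$ on $\Lambda\cap J$. Both inequalities now follow
from (\ref{oscillation}).
\end{proof}

\section{Translation lengths of Dehn twist automorphisms}

We keep the notation of the previous section. Dragging the disc
$\Sigma\smallsetminus Y$ around $\Sigma$ defines a homomorphism from the
fundamental group of the orthonormal frame bundle of $\Sigma$ to $\Mod(Y)$.
This is the connecting map for the fibration of ${\rm Diff}(\Sigma)$ over the
space of embeddings of the disc, and it takes a full rotation of the disc to
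$D^{\pm1}$ (see \cite[\S 4.2]{FM} for the orientable case; the construction
does not use an orientation). We call its image the \emph{disc-pushing group}.

Let $\Sigma_h$ denote the closed orientable surface of genus $h$. For both
choices of $\Sigma$, a connected component of the frame bundle is the unit
tangent bundle $T^1\Sigma_2$. Indeed, when $\Sigma$ is not orientable, its
orientation cover is $\Sigma_2$.

Fix $h\geq 2$, and recall from \S 2 the group $\tG$, its elements $f_j$ and the
number $\lambda$.

\begin{lemma}\label{embedding}
There is a homomorphism $\iota$ from $\tG$ to the disc-pushing group such that
$\iota(z)=D$ and $\rot\rho(\iota(u))=\rot(u)$ for all $u\in\tG$.
\end{lemma}

\begin{proof}
We use the following theorem of Matsumoto \cite{Mat}. Suppose that two
homomorphisms $\phi_0,\phi_1\colon\pi_1(\Sigma_h)\to{\rm Homeo}_+(\RR/\ZZ)$
have the same Euler number, of absolute value $2h-2$. Then they are
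semiconjugate: there is a nondecreasing map $H\colon\RR\to\RR$, commuting with
$z$, such that for every $a\in\pi_1(\Sigma_h)$ and every lift $g_1\in\cH$ of
$\phi_1(a)$ there is a lift $g_0\in\cH$ of $\phi_0(a)$ with $Hg_1=g_0H$.

Let $K=\pi_1(T^1\Sigma_h)$. A covering $\Sigma_h\to\Sigma_2$ of degree $h-1$
embeds $K$ in $\pi_1(T^1\Sigma_2)$, preserving the class of the fiber. We get a
homomorphism $\mu$ from $K$ to the disc-pushing group that takes the suitably
oriented fiber $\zeta$ to $D$. Since $\rho\mu(\zeta)=z$, the map $\rho\mu$
induces an action $\phi_1$ of $K/\langle\zeta\rangle=\pi_1(\Sigma_h)$ on the
circle, and it identifies $K$ with the pullback by $\phi_1$ of the central
extension $\cH$. Therefore $\phi_1$ has Euler number $\pm(2h-2)$.

Let $\phi_0\colon\pi_1(\Sigma_h)\to\Gamma$ be an isomorphism. Its Euler number
is also $\pm(2h-2)$. After composing it, if necessary, with the automorphism
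induced by an orientation reversing homeomorphism of $\Sigma_h$, we may assume
that the signs agree. Let $H$ be given by Matsumoto's theorem. For $k\in K$
with image $a\in\pi_1(\Sigma_h)$, there is a unique lift $\psi(k)$ of
$\phi_0(a)$ such that
$$H\circ\rho\mu(k)=\psi(k)\circ H.$$
By uniqueness, $\psi\colon K\to\tG$ is a homomorphism. It takes $\zeta$ to $z$
and induces $\phi_0$ on the quotients, so it is an isomorphism. Since $H(s)-s$
is bounded, $\rho\mu(k)$ and $\psi(k)$ have the same rotation number. We take
$\iota=\mu\psi^{-1}$.
\end{proof}

\begin{theorem}\label{main}
Let $n>r$, and let $G$ be a subgroup of $\Out(F_n)$ that contains the image of
the disc-pushing group and is generated by a finite set $X$. For a positive
integer $M$, put
$$X_M=X\cup\{\iota(f_j)D^M\mid j\in\ZZ/4h\ZZ\}.$$
If $M$ is sufficiently large, then $\tau_{X_M}(D)=1/(M+\lambda)$.
\end{theorem}

\begin{proof}
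By Theorem~\ref{rate}(ii), $z^{N_k}$ is a product of $L_k$ of the $f_j$. As $z$
is central, $z^{N_k+ML_k}$ is a product of $L_k$ of the elements $f_jz^M$.
Applying $\iota$, we get
$$\tau_{X_M}(D)\leq\frac{L_k}{N_k+ML_k}\quad\text{for every }k.$$
Letting $k\to\infty$ gives $\tau_{X_M}(D)\leq 1/(M+\lambda)$.

For the reverse inequality, use Proposition~\ref{finite} to choose a constant
$C\geq\max\{4,C_1\}$ that bounds the twisting length of every element of
$X\cup X^{-1}$ and of every $\iota(f_j)$. This constant does not depend on $M$,
and we assume that $M\geq 2C$.

We claim that if $u$ is a product of $L\geq 0$ elements of the form
$(\iota(f_j)D^M)^{\pm1}$, then
\begin{equation}\label{block}
\ell(u)\leq(M+\lambda)L+C.
\end{equation}
We can write $u=\iota(u_0)D^k$, where $u_0$ is a product of $L$ of the $f_j$
and $|k|\leq ML$. By Lemma~\ref{embedding} and Theorem~\ref{rate}(i),
$$|\rot\rho(u)|=|\rot(u_0)+k|\leq(M+\lambda)L.$$
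If $c$ is conjugate to $\gamma^i$ with $i\neq 0$, then
$\ell_c(u)=\ell_\gamma(u)/|i|$, and this is at most $(M+\lambda)L+4$ by
Proposition~\ref{boundary_class}. For every other $c\neq 1$, we deduce from
(\ref{subadditive}) and Proposition~\ref{other_classes} that
$$\ell_c(u)\leq\ell(\iota(u_0))+\ell_c(D^k)\leq CL+C_1.$$
This proves (\ref{block}).

Consider now any word of length $N$ in $X_M\cup X_M^{-1}$, representing
$\alpha\in G$, and suppose that $q$ of its letters lie in $X\cup X^{-1}$. These
letters cut the word into $q+1$ blocks, possibly empty, to which (\ref{block})
applies. By subadditivity, and since $M\geq 2C$,
$$\ell(\alpha)\leq(M+\lambda)(N-q)+(q+1)C+qC\leq(M+\lambda)N+C.$$
We apply this to a shortest word for $D^k$, where $k>0$.
Proposition~\ref{boundary_class} gives $\ell(D^k)\geq k-3$, so
$$(M+\lambda)\,|D^k|_{X_M}\geq k-3-C.$$
Dividing by $k$ and passing to the limit, we obtain
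$\tau_{X_M}(D)\geq 1/(M+\lambda)$.
\end{proof}

\begin{remark}
The factor $D^M$ in the new generators is used twice. It makes the twisting
about $\gamma$ dominate the twisting about all other classes, and it makes each
letter from $X$ lose more than the additive error created by starting a new
block. This is why the translation length can be found exactly, although the
constants in Propositions~\ref{other_classes} and \ref{finite} are crude.
\end{remark}

The statement in the Introduction is now immediate.

\begin{proof}[Proof of Corollary~\ref{cor_main}]
We take $\Sigma$ nonorientable, so that $r=3$. For $\Out(F_n)$ with $n\geq 4$,
the formula is given by Theorem~\ref{main} and (\ref{lambda}).

For $n\geq 3$, extending automorphisms by $e_{n+1}\mapsto e_{n+1}$ gives a
homomorphism $\Aut(F_n)\to\Out(F_{n+1})$. It is injective: an inner
automorphism that fixes $e_{n+1}$ is conjugation by a power of $e_{n+1}$, and
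it preserves $F_n$ only if this power is trivial. The image contains that of
$\Mod(Y)$, so Theorem~\ref{main} applies to $\Aut(F_n)$.

The number $1/(M+\lambda)$ generates the field $\QQ(\sqrt{h(h-1)})$. It is
irrational because $(h-1)^2<h(h-1)<h^2$. Finally, let $d>1$ be a squarefree
integer. The Pell equation $a^2-4db^2=1$ has a solution in positive integers,
and in such a solution $a$ is odd and at least $3$. If we write $a=2h-1$, then
$h(h-1)=db^2$, so the field is $\QQ(\sqrt d)$.
\end{proof}

\section{Examples}

We spell out the smallest case of the construction, and then give some other
uses of the estimates above.

\begin{example}
Let $h=2$. The polygon is the regular octagon with angles $\pi/4$, and we have
$\theta=3-2\sqrt2$ and $\lambda=\sqrt2/4=0.35355\ldots$. The sequence $a_k$
begins with $0$, $1$, $6$, $35$, $204$, so the first pairs $(L_k,N_k)$ in
(\ref{closed_words}) are
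$$(8,2),\quad(48,16),\quad(280,98),\quad(1632,576).$$
The ratios $N_k/L_k$ are $\frac14$, $\frac13$, $\frac7{20}$ and $\frac6{17}$.
In $\Aut(F_3)$ the element $D$ is the inner automorphism defined by
$e_1^2e_2^2e_3^2$. After adding eight elements to any finite generating set of
this group, we can make its translation length equal to $4/(4M+\sqrt2)$, for
any large $M$.
\end{example}

\begin{example}
Consider the subgroup of $\tG$ generated by the set $T$ of the $f_j$. By the
case $k=1$ of (\ref{closed_words}) it contains $z^{2h-2}$, and
Theorem~\ref{rate} gives
$$\tau_T(z^{2h-2})=\frac{2h-2}{\lambda}=4\sqrt{h(h-1)}.$$
The Cayley graph of $\Gamma$ with respect to the side pairings is the
$1$-skeleton of the tiling of $\HH^2$ by $m$-gons with $m$ of them at each
vertex, and the boundary of one tile spells $z^{\pm(2h-2)}$ in $\tG$. The above
number agrees with the isoperimetric constant $\sqrt{(m-2)^2-4}$ of this
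tiling, found in \cite{HJL} and \cite{HS}.
\end{example}

\begin{example}
Let $\IA_n$ be the kernel of $\Aut(F_n)\to GL_n(\ZZ)$, which is finitely
generated by a theorem of Magnus \cite{Mag}. Take $\Sigma$ orientable, so that
$r=4$. A disc-pushing map is isotopic to the identity on $\Sigma$, and
$H_1(Y)=H_1(\Sigma)$, so it acts trivially on homology. Theorem~\ref{main}
therefore shows that Corollary~\ref{cor_main} also holds for $\IA_n$ with
$n\geq 4$, and for the image of $\IA_n$ in $\Out(F_n)$ with $n\geq 5$. In these
cases $D$ conjugates $e_1,\ldots,e_4$ by $[e_1,e_2][e_3,e_4]$.
\end{example}

\begin{example}
With $G$ and $X$ as in Theorem~\ref{main}, let $X'=X\cup\{D^M\}$.
Propositions~\ref{other_classes} and \ref{boundary_class} give
$\ell(D^k)\leq|k|+C$ for all $k$. Using this in place of (\ref{block}), the
same proof shows that $\tau_{X'}(D)=1/M$ for large $M$. We can alternate the
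two ways of enlarging a generating set. This produces an increasing sequence of
finite generating sets of $G$ for which the translation length of $D$ is
alternately rational and irrational.
\end{example}

\section{Appendix}

It remains to prove that the twisting length defined in \S 3 takes finite
values. What matters is that the bound on $\ell_c(\alpha)$ is uniform in $c$.

\begin{proposition}\label{finite}
For every $\alpha\in\Aut(F_n)$ we have $\ell(\alpha)<\infty$.
\end{proposition}

\begin{proof}
Since $F_n$ acts freely, properly and cocompactly on $\tS$, there are
$\kappa\geq 1$ and a $(\kappa,\kappa)$-quasi-isometry $\Phi\colon\tS\to\tS$
such that $\Phi\circ w=\alpha(w)\circ\Phi$ for all $w\in F_n$. The boundary map
of $\Phi$ is $\alpha$. Comparing the orbits of $c$ and of $\alpha(c)$, we see
that $\|\alpha(c)\|\geq\|c\|/\kappa$ for all $c\neq 1$.

Let $\xi\in\Lambda\smallsetminus\{c^-,c^+\}$. The point $\pi_c(\xi)$ is within
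distance $1$ of all three sides of the ideal triangle with vertices $c^-$,
$c^+$ and $\xi$. By the stability of quasi-geodesics, $\Phi(\pi_c(\xi))$ is
within distance $R$ of all three sides of the ideal triangle with vertices
$\alpha(c)^-$, $\alpha(c)^+$ and $\alpha\xi$, where $R\geq 1$ depends only on
$\kappa$. The points with this property form a bounded set, and all ideal
triangles are isometric. Hence there is $B$, depending only on $\kappa$, such
that
$${\rm dist}\big(\Phi(\pi_c(\xi)),\,\pi_{\alpha(c)}(\alpha\xi)\big)\leq B
\quad\text{for all $c$ and $\xi$}.$$

Consider now two points $\xi,\eta\in\Lambda\smallsetminus\{c^-,c^+\}$.
Replacing $\eta$ by $c^j\eta$ adds $j$ both to $t_c(\xi,\eta)$ and to
$t_{\alpha(c)}(\alpha\xi,\alpha\eta)$. To bound the difference of these two
numbers, we may therefore assume that $|t_c(\xi,\eta)|\leq 1$. If $\epsilon>0$
is the length of a shortest closed geodesic of $S$, then
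$$|t_{\alpha(c)}(\alpha\xi,\alpha\eta)|\leq
\frac{\kappa\|c\|+\kappa+2B}{\|\alpha(c)\|}\leq
\kappa^2+\frac{\kappa+2B}{\epsilon}.$$
We conclude that $\ell(\alpha)\leq 1+\kappa^2+(\kappa+2B)/\epsilon$.
\end{proof}

\begin{thebibliography}{AHPZ}

\bibitem[AHPZ]{AHPZ}
C.~Abbott, M.~Hagen, H.~Petyt and A.~Zalloum,
Uniform undistortion from barycentres, and applications to hierarchically
hyperbolic groups, arXiv:2305.09742.

\bibitem[Al]{Al}
E.~Alibegovi\'c, Translation lengths in ${\rm Out}(F_n)$,
Geom. Dedicata \textbf{92} (2002), 87--93.

\bibitem[CW]{CW}
D.~Calegari and A.~Walker, Ziggurats and rotation numbers,
J. Mod. Dyn. \textbf{5} (2011), 711--746.

\bibitem[CP]{CP}
M.~Clay and A.~Pettet, Relative twisting in Outer space,
J. Topol. Anal. \textbf{4} (2012), 173--201.

\bibitem[Co]{Co}
G.~Conner, A class of finitely generated groups with irrational translation
numbers, Arch. Math. \textbf{69} (1997), 265--274.

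\bibitem[DG]{DG}
M.~Dussaule and I.~Gekhtman, Entropy and drift for word metric on relatively
hyperbolic groups, arXiv:1811.10849.

\bibitem[FLM]{FLM}
B.~Farb, A.~Lubotzky and Y.~Minsky, Rank-1 phenomena for mapping class groups,
Duke Math. J. \textbf{106} (2001), 581--597.

\bibitem[FM]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
Princeton Mathematical Series \textbf{49}, Princeton University Press,
Princeton, NJ, 2012.

\bibitem[GS]{GS}
S.~M.~Gersten and H.~B.~Short, Rational subgroups of biautomatic groups,
Ann. of Math. \textbf{134} (1991), 125--158.

\bibitem[Gh]{Gh}
\'E.~Ghys, Groups acting on the circle,
Enseign. Math. \textbf{47} (2001), 329--407.

\bibitem[Gr]{Gr}
M.~Gromov, Hyperbolic groups, in \emph{Essays in group theory},
Math. Sci. Res. Inst. Publ. \textbf{8}, Springer-Verlag, New York, 1987,
75--263.

\bibitem[HJL]{HJL}
O.~H\"aggstr\"om, J.~Jonasson and R.~Lyons, Explicit isoperimetric constants
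and phase transitions in the random-cluster model,
Ann. Probab. \textbf{30} (2002), 443--473.

\bibitem[HS]{HS}
Y.~Higuchi and T.~Shirai, Isoperimetric constants of $(d,f)$-regular planar
graphs, Interdiscip. Inform. Sci. \textbf{9} (2003), 221--228.

\bibitem[Ka]{Ka}
I.~Kapovich, Small cancellation groups and translation numbers,
Trans. Amer. Math. Soc. \textbf{349} (1997), 1851--1875.

\bibitem[LL]{LL}
E.-K.~Lee and S.~J.~Lee, Translation numbers in a Garside group are rational
with uniformly bounded denominators,
J. Pure Appl. Algebra \textbf{211} (2007), 732--743.

\bibitem[Mag]{Mag}
W.~Magnus, \"Uber $n$-dimensionale Gittertransformationen,
Acta Math. \textbf{64} (1935), 353--367.

\bibitem[Mal]{Mal}
A.~V.~Malyutin, Twist number of (closed) braids,
St. Petersburg Math. J. \textbf{16} (2005), 791--813.

\bibitem[MM]{MM}
H.~Masur and Y.~Minsky, Geometry of the complex of curves II: hierarchical
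structure, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem[Mat]{Mat}
S.~Matsumoto, Some remarks on foliated $S^1$ bundles,
Invent. Math. \textbf{90} (1987), 343--358.

\bibitem[Sw]{Sw}
E.~Swenson, Hyperbolic elements in negatively curved groups,
Geom. Dedicata \textbf{55} (1995), 199--210.

\bibitem[Zh]{Zh}
D.~Zhuang, Irrational stable commutator length in finitely presented groups,
J. Mod. Dyn. \textbf{2} (2008), 499--507.

\end{thebibliography}
\end{document}
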